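\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\row}{\mathrm{row}}\newcommand{\col}{\mathrm{col}}
\newcommand{\car}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{\Big|\!\Big|\!\Big|#1\Big|\!\Big|\!\Big|}
\allowdisplaybreaks

\begin{document}
\title{Classification of vector valued rearrangement isomorphisms}
\author{Claude}
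\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each bijection $\tau$ of the dyadic intervals we determine all Banach
spaces $X$ and all $1<p<\infty$ for which the induced rearrangement of the
Haar system is an isomorphism of $L^p_{X,0}$. Depending on $\tau$, this
happens for all Banach spaces, exactly for the UMD-spaces, or only for
Hilbert spaces and $p=2$. Two Carleson conditions distinguish these cases.
In particular, a rearrangement that is an isomorphism on scalar $L^p$ for
one $p\ne2$ is an isomorphism on $L^q_{X,0}$ for every UMD-space $X$ and
every $1<q<\infty$. This proves a conjecture of Kamont and M\"uller. It also
follows that the extrapolation theorem of Geiss and M\"uller holds in every
Banach space.
\end{abstract}

\section{Introduction}

Let $\cD$ be the collection of dyadic subintervals of $[0,1)$, and let $h_I$
be the Haar function equal to $1$ on the left and $-1$ on the right half of
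$I$. A bijection $\tau:\cD\to\cD$ and a Banach space $X$ give rise to the
operator
\[
 \Id_X\otimes T_{p,\tau}:\ \sum_I a_I\frac{h_I}{|I|^{1/p}}\longmapsto
 \sum_I a_I\frac{h_{\tau(I)}}{|\tau(I)|^{1/p}},\qquad a_I\in X,
\]
defined on finite sums. We ask when it extends to an isomorphism of
$L^p_{X,0}$, the space of mean zero functions in $L^p_X([0,1))$. For scalars
and $p\ne2$, M\"uller \cite{M1} showed that this is the case if and only if,
for some $A\ge1$,
\begin{equation}\label{C}\tag{C}
 A^{-1}\car{\cE}\le\car{\tau(\cE)}\le A\car{\cE}
 \qquad\text{for all }\cE\subseteq\cD .
\end{equation}
Here $\car{\cE}=\sup_{J\in\cD}|J|^{-1}\sum_{I\in\cE,\,I\subseteq J}|I|$ is
the Carleson constant.

Geiss and M\"uller \cite{GM} proved that, for a UMD-space $X$, being an
isomorphism for one $p\ne2$ implies being an isomorphism for all exponents.
M\"uller \cite{M2} obtained extrapolation laws in vector valued Hardy
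spaces, and showed that boundedness for all UMD-spaces forces \eqref{C}.
These theorems assume a vector valued estimate at one exponent. For length
preserving $\tau$, Kamont and M\"uller \cite[Conjecture 1.1]{KM} conjectured
that the scalar estimate is enough. They proved this when $\tau$ splits into
finitely many pieces with a \emph{supporting tree}, and hence for a class of
shifts. The model case is due to Figiel \cite{F}. We know of no later
solution.

In Section \ref{sec:trees} we construct a random version of a supporting
tree for every length preserving map with \eqref{C}
(Theorem \ref{thm:tree}). This is the main step. The tree is the history of
a Markov chain that runs through the dyadic squares from small to large.

In Section \ref{sec:umd} we drop the condition on the lengths.
Theorem \ref{thm:umd} states that \eqref{C} implies the boundedness of
$\Id_X\otimes T_{p,\tau}$ for all UMD-spaces and all $1<p<\infty$. The
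conjecture follows, for arbitrary bijections (Corollary \ref{cor:KM}).

In Section \ref{sec:all} we turn to arbitrary Banach spaces. Call $K\in\cD$,
with parent $K'$ and grandparent $K''$, \emph{regular} if a single affine
map, increasing or decreasing, carries $K,K',K''$ onto
$\tau(K),\tau(K'),\tau(K'')$, up to endpoints. Let $\cR_\tau$ consist of all
other intervals, including those without a grandparent.
Theorem \ref{thm:main} says that $\Id_X\otimes T_{p,\tau}$ is an isomorphism
\begin{itemize}
\item for every $X$, if \eqref{C} holds and $\car{\cR_\tau}<\infty$;
\item exactly for the UMD-spaces, if \eqref{C} holds and
$\car{\cR_\tau}=\infty$;
\item exactly when $p=2$ and $X$ is isomorphic to a Hilbert space, if
\eqref{C} fails.
\end{itemize}
So the extrapolation theorem of \cite{GM} needs no hypothesis on $X$, and it
may start from $p=2$ unless $X$ is isomorphic to a Hilbert space
(Corollary \ref{cor:extra}).

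The passage from a tree to a norm estimate by Stein's inequality is taken
from \cite{F,KM}. Reading a Markov chain backwards to obtain a filtration
goes back to Rota \cite{R}. Section \ref{sec:all} uses generations of
intervals in the manner of Gamlen and Gaudet \cite{GG}, and Garling's
randomized UMD inequalities \cite{G}. We do not optimize the constants, and
we do not decide whether $\tau$ splits into finitely many pieces with
non-random supporting trees \cite[Conjecture 1.2]{KM}.

\section{Preliminaries}

Banach spaces are non-zero, and complex spaces are regarded as real ones.
Throughout, $1<p<\infty$ and $1/p+1/p'=1$. The letters $\eps,r,\theta$ with
indices denote independent uniformly distributed signs, and $\|\cdot\|_p$ is
the $L^p$-norm in all variables, signs included. An interval of length
$2^{-k}$ has \emph{level} $k$. We write $Q(I)=\{K\in\cD:K\subseteq I\}$ and
$\cE^*=\bigcup_{I\in\cE}I$.

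\paragraph{Duality.}
Haar sums are always finite. The norm of an $X$-valued Haar sum in $L^p$ is
attained, up to a factor $2$, by testing against $X^*$-valued Haar sums in
$L^{p'}$, and conversely. The adjoint of $\Id_X\otimes T_{p,\tau}$ in this
pairing is $\Id_{X^*}\otimes T_{p',\tau^{-1}}$.

\paragraph{Carleson's constant.}
It is subadditive, and $\sum_{I\in\cE}|I|\le\car{\cE}\,|\cE^*|$. Suppose
that \eqref{C} holds for the subcollections of $\cE$ and that
$|\tau(I)|=2^n|I|$ on $\cE$. Then
\begin{equation}\label{shadow}
 A^{-1}|\cE^*|\le 2^{-n}|\tau(\cE)^*|\le A|\cE^*| .
\end{equation}
To see this, apply \eqref{C} to the maximal intervals of $\cE$ and of
$\tau(\cE)$, which form collections with Carleson constant $1$.

For $I_0\in\cE$, the first \emph{generation} $\cG_1$ consists of the maximal
members of $\cE$ strictly inside $I_0$, and $\cG_{j+1}$ is the union of the
first generations of the members of $\cG_j$. We use the condensation lemma
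(cf.\ \cite[Lemma 3.1.4]{M3}) in the form
\begin{equation}\label{cond}
 \car{\cE}>2N\quad\Longrightarrow\quad
 |\cG_N^*|>|I_0|/2\ \text{ for some }I_0\in\cE .
\end{equation}
Indeed, otherwise $|\cG_{kN}^*|\le2^{-k}|I_0|$ for all $k$ and $I_0$, and
summation gives $\car{\cE}\le2N$.

\paragraph{UMD-spaces.}
The space $X$ is a UMD-space if
$\|\sum\pm d_j\|_p\le\beta\|\sum d_j\|_p$ for some $\beta$, all choices of
signs and all $X$-valued martingale differences. We denote the best constant
by $\beta=\beta_p(X)$. The property does not depend on $p$, it suffices to
test dyadic martingales, and $\beta_{p'}(X^*)=\beta_p(X)$. Bourgain's
version of Stein's inequality states that
$\|\sum\eps_j\E(f_j|\cH_{k_j})\|_p\le\beta\|\sum\eps_jf_j\|_p$ for every
filtration $(\cH_k)$. See \cite[Section 4.2]{HNVW} for these facts. With the
contraction principle we obtain the following. If
$B_j'\subseteq B_j\in\cH_{k_j}$ and $\E(1_{B_j'}|\cH_{k_j})\ge\delta$ on
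$B_j$, then
\begin{equation}\label{stein}
 \Big\|\sum_j\eps_ja_j1_{B_j}\Big\|_p\le
 \frac\beta\delta\Big\|\sum_j\eps_ja_j1_{B_j'}\Big\|_p,\qquad a_j\in X .
\end{equation}

\paragraph{Blocks.}
Let $[0,1)\in\cR\subseteq\cD$. For $S\in\cR$, the \emph{block} $\cB(S)$
consists of those $I$ for which $S$ is the smallest member of $\cR$
containing $I$. For a Haar sum $f=\sum a_Ih_I$ put
$f_S=\sum_{I\in\cB(S)}a_Ih_I$. The next lemma is known, cf.\
\cite[Lemma 2.7]{HH}.

\begin{lemma}\label{lem:blocks}
If $\car{\cR}<\infty$, then $\|f\|_p^p\sim\sum_{S\in\cR}\|f_S\|_p^p$ in every
Banach space, with constants depending only on $p$ and $\car{\cR}$.
\end{lemma}

\begin{proof}
Let $S'$ run through the first generation of $\cR$ below $S$, and let
$\langle f\rangle_S$ be the mean of $f$ on $S$. Then
\[
 f_S=f1_{S\setminus\bigcup S'}+\sum_{S'}\langle f\rangle_{S'}1_{S'}
 -\langle f\rangle_S1_S .
\]
The sets $S\setminus\bigcup S'$ are disjoint, and the Carleson embedding
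theorem gives
$\sum_S|S|\,\|\langle f\rangle_S\|^p\le(p')^p\car{\cR}\|f\|_p^p$. Hence
$\sum\|f_S\|_p^p\le C\|f\|_p^p$. The converse follows from the same estimate
in $L^{p'}_{X^*}$, since $\int\langle f,g\rangle=\sum_S\int\langle f_S,g_S\rangle$.
\end{proof}

\section{Random supporting trees}\label{sec:trees}

In this section $\cC\subseteq\cD$ is finite and $\tau:\cC\to\cD$ is an
injection with $|\tau(I)|=|I|$ that satisfies \eqref{C} for all
$\cE\subseteq\cC$.

\begin{theorem}\label{thm:tree}
There is a $\delta>0$, depending only on $A$, for which one can find a finite
measure space $(\Omega,\mu)$ with a filtration $(\cH_k)$, maps
$x,y:\Omega\to[0,1)$ whose distributions have densities at most $8A$, and
sets $B_I$, $I\in\cC$, as follows. If $I$ has level $k$, then
$B_I\in\cH_k$, $\mu(B_I)\ge\delta|I|$, and
\[
 \E(1_{\{x\in I\}}|\cH_k)\ge\delta,\qquad
 \E(1_{\{y\in\tau(I)\}}|\cH_k)\ge\delta\qquad\text{on }B_I .
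\]
\end{theorem}

We first record the estimate for which the theorem is designed.

\begin{cor}\label{cor:bilinear}
If $X$ is a UMD-space, $a_I\in X$ and $b_I\in X^*$, then
\[
 \sum_{I\in\cC}|I|\,|\langle a_I,b_I\rangle|\le\frac{8A\beta^2}{\delta^3}
 \Big\|\sum_{I\in\cC}\eps_Ia_I1_I\Big\|_p
 \Big\|\sum_{I\in\cC}\eps_Ib_I1_{\tau(I)}\Big\|_{p'} .
\]
\end{cor}

\begin{proof}
We may assume $\langle a_I,b_I\rangle\ge0$. The left hand side is at most
\[
 \delta^{-1}\sum\mu(B_I)\langle a_I,b_I\rangle\le\delta^{-1}
 \Big\|\sum\eps_Ia_I1_{B_I}\Big\|_p\Big\|\sum\eps_Ib_I1_{B_I}\Big\|_{p'} .
\]
Apply \eqref{stein} with $B_I'=B_I\cap\{x\in I\}$, then the contraction
principle and the bound on the density of $x$. This estimates the first norm
by $\beta\delta^{-1}(8A)^{1/p}\|\sum\eps_Ia_I1_I\|_p$. Treat the second norm
in the same way, using $y$.
\end{proof}

For the proof of the theorem we work with dyadic squares
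$P=u(P)\times v(P)\subseteq[0,1)^2$. We write $|P|$ for the side length and
$\widehat P$ for the parent. A \emph{row} is the set of all squares with a
given factor $u(P)$, and a \emph{column} is the set of those with a given
factor $v(P)$. For squares $e\subseteq R$, let $\row(e,R)$ and $\col(e,R)$ be
the sets of squares in the row, respectively the column, of $e$ that lie in
$R$. Masses of squares are extended additively to sets of squares of equal
size. Put
\[
 V=\{I\times\tau(I):I\in\cC\},\qquad \Lambda=4A^2,\qquad
 M=\lceil4\Lambda\rceil,\qquad \eta=\frac1{16M\Lambda^2}.
\]
Every row and every column contains at most one member of $V$. The
assumptions and the constructions below are symmetric in rows and columns.

The chain will start from squares in a set $\cS_0$, and it will be able to
jump to squares in further sets $\cS_1,\cS_2,\dots$. We select these sets
first.

\begin{lemma}\label{lem:select}
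There are disjoint sets $\cS_0,\dots,\cS_{M-1}\subseteq V$ and squares
$R(s)\supseteq s$, $s\in\bigcup\cS_i$, such that
\[
 \cS_i(P)=\{s\in\cS_i:s\subseteq P\subseteq R(s)\}\quad\text{and}\quad
 n_i(P)=\sum_{s\in\cS_i(P)}|s|
\]
have the following properties.
\begin{enumerate}[\rm(i)]
\item $R(s)=[0,1)^2$ if and only if $s\in\cS_0$. Both $\car{u(\cS_0)}$ and
$\car{v(\cS_0)}$ are at most $4A$.
\item $n_i(\cP)\le\Lambda\ell$ for every row or column $\cP$ of squares of
side $\ell$.
\item If $s\in\cS_i$ and $i\ge1$, then $n_{i-1}(\row(s,\widehat R(s)))$ and
$n_{i-1}(\col(s,\widehat R(s)))$ are at least $|s|/2$.
\item For each $e\in V$ there is an $i<M$ with $n_i(e)\ge|e|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We construct sets $V=V_0\supseteq V_1\supseteq\cdots$ and squares
$R_i(e)\supseteq e$ for $e\in V_i$, beginning with $R_0(e)=[0,1)^2$. Given
these data for $i$, go through $V_i$ in order of increasing size. Put $e$
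into $\cS_i$, with $R(e)=R_i(e)$, if the smaller squares chosen so far give
\[
 n_i(\row(e,R_i(e)))<|e|\qquad\text{or}\qquad n_i(\col(e,R_i(e)))<|e| .
\]
When this is finished, both numbers are at least $|e|$ for all $e\in V_i$.
Let $V_{i+1}=\{e\in V_i:n_i(e)<|e|/2\}$, which is disjoint from $\cS_i$. For
$e\in V_{i+1}$, let $R_{i+1}(e)$ be the largest square $R\supseteq e$ with
\[
 n_i(\row(e,R))<|e|/2\qquad\text{or}\qquad n_i(\col(e,R))<|e|/2 .
\]
Then $R_{i+1}(e)\subsetneq R_i(e)$, and (iii) holds by maximality.

(b) Fix $P$ and suppose that $s\in\cS_i(P)$ was chosen because of its row.
Every $s'\in\cS_i(P)$ with $u(s')\subsetneq u(s)$ contributes to
$n_i(\row(s,R(s)))$, because its ancestor of side $|s|$ lies in
$P\subseteq R(s)\cap R(s')$. So these $s'$ have total side length less than
$|s|$. Hence the $u$-factors of the members of $\cS_i(P)$ chosen because of
their rows have Carleson constant at most $2$. The same holds for the
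$v$-factors of the remaining members. By \eqref{C}, both $u(\cS_i(P))$ and
$v(\cS_i(P))$ have Carleson constant at most $2+2A\le4A$. This gives (i), and
\[
 n_i(P)\le b(P):=4A\,\big|\{v(e):e\in V,\ e\subseteq P\}^*\big| .
\]
As $P$ runs through the row with $u(P)=I$, the sets on the right are
disjoint and their union is $\tau(\cC\cap Q(I))^*$. By \eqref{shadow}, the
sum of $b$ over this row is at most $\Lambda|I|$. This proves (ii).

(c) Suppose that $e\in V_M$. For each $i<M$, the set
\[
 \row(e,R_i(e))\setminus\row(e,R_{i+1}(e)),
\]
or the corresponding part of the column, has $n_i$-mass greater than
$|e|/2$. These sets are disjoint for different $i$. Since $n_i\le b$ and $b$
does not depend on $i$, the row alternative occurs fewer than $2\Lambda$
times. So does the column alternative. This contradicts $M\ge4\Lambda$. Thus
$V_M=\emptyset$, which is (iv).
\end{proof}

Next we transport mass along rows, going from the finest level of $V$ up to
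level $0$. At each level, every square $P$ first collects the mass of its
four children. We call the result $\rho^-(P)$. Then mass $\eta^i|s|$ is
\emph{delivered} to each $s\in\cS_i$ of this level. If $i=0$, this mass is
newly created. If $i\ge1$, it is obtained by moving to $s$ the same fraction
$\varphi_s$ of all the mass in $\row(s,\widehat R(s))$. A move from $s$ to $s$
also counts as a move. The resulting mass of $P$ is $\rho(P)$.

Call $s\in\cS_i$, and a delivery to $s$, \emph{long for $\ell$} if
$|s|\le\ell\le|R(s)|$. Equivalently, $s\in\cS_i(P)$ for some $P$ of side
$\ell$. A move to a square $s$ with $|s|\le\ell$ that is not long for $\ell$
takes place inside $\widehat R(s)$, whose side is at most $\ell$. It
therefore does not change the ancestor of side $\ell$.

\begin{lemma}\label{lem:mass}
The transport is well defined, with $\varphi_s\le4\eta$. If $\cP$ is part of
a row of squares of side $\ell$ and $n_i(\cP)\ge\ell/2$, then
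$\rho(\cP)\ge\eta^i\ell/4$. The same holds for $\rho^-$ if the row contains
no member of $\cS_i$.
\end{lemma}

\begin{proof}
We use induction over the levels. Let $I$ be the common $u$-factor of the
row, put $\cS=\bigcup_{P\in\cP}\cS_i(P)$, and assume $\varphi_s\le4\eta$ for
all moves made so far. In this proof, long means long for $\ell$.

Follow the mass delivered to $s'\in\cS_i(P)$, where $P\in\cP$. It stays in
rows of intervals containing $u(s')$. It arrives at $P$ unless it takes part
in a later move to a long $s$ with $u(s')\subsetneq u(s)\subseteq I$. The
portions that avoid all such later moves are disjoint for different
$s'\in\cS$, because every $s'$ is itself long. The other portions have total
mass at most
\[
 4\eta\sum_{\substack{s\text{ long}\\u(s)\subseteq I}}\
 \sum_{\substack{s'\in\cS\\u(s')\subseteq u(s)}}\eta^i|s'|
 \le4\eta^{i+1}\Lambda\sum_{\substack{s\text{ long}\\u(s)\subseteq I}}|s|
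 \le4\eta^{i+1}M\Lambda^2\ell=\frac{\eta^i\ell}4 .
\]
Here we applied Lemma \ref{lem:select}(ii) first to the row of $s$, and then
to the row of $I$ with each of the $M$ indices. So at least
$\eta^in_i(\cP)-\eta^i\ell/4\ge\eta^i\ell/4$ arrives in $\cP$.

If the row contains no member of $\cS_i$, this argument applies to $\rho^-$
and involves only finer levels. For $s\in\cS_i$ with $i\ge1$,
Lemma \ref{lem:select}(iii) then gives
$\rho^-(\row(s,\widehat R(s)))\ge\eta^{i-1}|s|/4$. Hence $\varphi_s\le4\eta$ at
the present level as well, and the argument applies to $\rho$.
\end{proof}

Independently of this, we transport mass along columns. This gives masses
$\gamma^-,\gamma$ and fractions $\psi_s\le4\eta$. Put $m^-=\rho^-+\gamma^-$
and $m=\rho+\gamma$.

We now mix the two transports in one Markov chain. A path starts at an
\emph{origin} $o\in\cS_0$, which has weight $2|o|$. At each subsequent level
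it passes to the parent square $P$, and then does one of three things.
\begin{itemize}
\item If $P\in\row(s,\widehat R(s))$ for some $s\in\bigcup_{i\ge1}\cS_i$, it
makes a row move to $s$ with probability $\varphi_s\rho^-(P)/m^-(P)$.
\item If $P\in\col(s,\widehat R(s))$ for some $s\in\bigcup_{i\ge1}\cS_i$, it
makes a column move to $s$ with probability $\psi_s\gamma^-(P)/m^-(P)$.
\item With the remaining probability it stays at $P$.
\end{itemize}
By induction, the paths at $P$ have weight $m^-(P)$ before and $m(P)$ after
the moves of that level. A path is delivered to $s$ if it starts at $s$ or
moves to $s$. The paths delivered to $s\in\cS_i$ have weight $2\eta^i|s|$.
For $i\ge1$, half of this weight comes from row moves. Given the present
square of a path, its continuation is independent of its history.

Call a path at $P$ \emph{faithful} if its origin satisfies
$u(o)\subseteq u(P)$. Let $\alpha^-(P)$ and $\alpha(P)$ be the proportions of
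faithful paths at $P$ before and after the moves.

\begin{lemma}\label{lem:faithful}
Among the paths delivered to $s\in\cS_i$, a proportion of at least $4^{-i}$
is faithful. For $\cP$ and $i$ as in Lemma \ref{lem:mass},
\begin{equation}\label{faith}
 \sum_{P\in\cP}\alpha(P)\rho(P)\ge\tfrac12\,4^{-i}\rho(\cP).
\end{equation}
The same holds for $\alpha^-,\rho^-$ if the row contains no member of $\cS_i$.
\end{lemma}

\begin{proof}
Again we use induction over the levels. Assume the first assertion for all
deliveries made so far. Sort the paths at $P$ according to their last
delivery that is long for $\ell=|P|$. There is such a delivery, since the
origin is long. Later moves do not change the ancestor of side $\ell$, so
this delivery is to some $s\in\cS_j(P)$.

For a path delivered to $s$, whether it falls into the class of $s$ depends
only on its continuation. Hence, in this class, a proportion of at least
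$4^{-j}$ has $u(o)\subseteq u(s)\subseteq u(P)$. The classes with $j>i$ have
total weight at most $w(P)=2\sum_{j>i}\eta^jn_j(P)$. Therefore
$\alpha(P)m(P)\ge4^{-i}(m(P)-w(P))$, and $\rho\le m$ gives
\[
 \alpha(P)\rho(P)\ge4^{-i}(\rho(P)-w(P)).
\]
By Lemmas \ref{lem:select}(ii) and \ref{lem:mass},
\[
 w(\cP)\le4\Lambda\eta^{i+1}\ell\le\eta^i\ell/8\le\rho(\cP)/2 .
\]
This yields \eqref{faith}. For $\alpha^-,\rho^-$ the argument involves only
deliveries at finer levels.

It remains to prove the first assertion at the present level. It is clear
for $i=0$. For $i\ge1$, the row moves to $s$ come from the squares
$P\in\row(s,\widehat R(s))$ with weights $\varphi_s\rho^-(P)$, and they
preserve faithfulness. By \eqref{faith} for $\alpha^-,\rho^-$ and $i-1$, a
proportion of at least $\frac12 4^{-(i-1)}$ of them is faithful. They make up
half of the delivery.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
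Since $\car{u(\cS_0)}\le4A$, we can choose, in order of increasing size,
disjoint sets $E_o\subseteq u(o)$ of measure $|o|/(4A)$ for $o\in\cS_0$.
Choose $E_o'\subseteq v(o)$ likewise. Attach to each path with origin $o$ a
uniformly distributed point $(x,y)\in E_o\times E_o'$, independent of the
continuation of the path. This defines $(\Omega,\mu)$, and the densities of
$x$ and $y$ are at most $8A$.

Let $Z_k$ be the square occupied after the moves of level $k$, with
$Z_k=\emptyset$ if the origin has level less than $k$. Put
$\cH_k=\sigma(Z_0,\dots,Z_k)$. For $e=I\times\tau(I)$ of level $k$ let
$B_I=\{Z_k=e\}$. Given $Z_k=e$, the continuation $(Z_{k-1},\dots,Z_0)$ is
independent of $(o,x,y)$. Hence
$\E(1_{\{x\in I\}}|\cH_k)\ge\alpha(e)$ on $B_I$.

Choose $i$ by Lemma \ref{lem:select}(iv), and apply Lemmas \ref{lem:mass} and
\ref{lem:faithful} to $\cP=\{e\}$. We obtain
$\mu(B_I)=m(e)\ge\eta^i|I|/4$ and $\alpha(e)\ge4^{-i}/2$. The estimate for
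$y$ follows by symmetry. Thus we may take $\delta=\eta^M$.
\end{proof}

\section{UMD-spaces and the Carleson condition}\label{sec:umd}

From now on $\tau:\cD\to\cD$ is a bijection, with no restriction on the
lengths.

\begin{theorem}\label{thm:umd}
If $\tau$ satisfies \eqref{C} and $X$ is a UMD-space, then
\[
 \|\Id_X\otimes T_{p,\tau}:L^p_{X,0}\to L^p_{X,0}\|\le C\beta_p(X)^6
 \qquad\text{for }1<p<\infty,
\]
where $C$ depends only on $A$.
\end{theorem}

Condition \eqref{C} is the same for $\tau$ and $\tau^{-1}$. So the scalar
theorem of \cite{M1}, quoted in the introduction, gives the following.

\begin{cor}\label{cor:KM}
If $T_{p,\tau}$ is an isomorphism of scalar $L^p_0$ for some $p\ne2$, then
$\Id_X\otimes T_{q,\tau}$ is an isomorphism of $L^q_{X,0}$ for every
UMD-space $X$ and every $1<q<\infty$.
\end{cor}

To reduce the theorem to Section \ref{sec:trees}, we split $\cD$ into the
\emph{classes}
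\[
 \cD^n=\{I:|\tau(I)|=2^n|I|\},\qquad n\in\mathbb Z .
\]
On average, only boundedly many classes occur above a point.

\begin{lemma}\label{lem:classes}
If \eqref{C} holds, there is a $C_0$, depending only on $A$, such that
$\sum_n|(\cD^n\cap Q(I))^*|\le C_0|I|$ for all $I\in\cD$.
\end{lemma}

\begin{proof}
Fix an integer $\Delta$ with $2^\Delta\ge4A+1$. For finitely many $n$ in one
residue class modulo $\Delta$, let $\cK_n\subseteq\cD^n\cap Q(I)$ be a
collection of disjoint intervals. It suffices to prove
$\sum_n|\cK_n^*|\le4A^2|I|$.

Put $W_n=\bigcup_{k<n}\tau(\cK_k)^*$. Call $K\in\cK_n$ bad if
$|\tau(K)\cap W_n|>|\tau(K)|/2$, and good otherwise. The images of the bad
members of $\cK_n$ have Carleson constant at most $A$ and cover a set of
measure at most $2|W_n|$. So the bad members of $\cK_n$ have total length at
most
\[
 2^{-n}\cdot2A|W_n|\le2A\sum_{k<n}2^{k-n}|\cK_k^*| .
\]
Summing over $n$, all bad intervals together have total length at most
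$\frac12\sum_n|\cK_n^*|$.

Given $J\in\cD$, let $Y_n$ be the union of those $\tau(K)\subseteq J$ for
which $K\in\cK_n$ is good. The sets $Y_n\setminus W_n$ are disjoint, and
$|Y_n|\le2|Y_n\setminus W_n|$. Hence the images of good intervals inside $J$
have total length at most $A\sum_n|Y_n|\le2A|J|$. By \eqref{C}, the good
intervals have Carleson constant at most $2A^2$. Therefore
$\frac12\sum_n|\cK_n^*|\le2A^2|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:umd}]
(a) For $f=\sum a_Ih_I$ put $F_n=\sum_{I\in\cD^n}\eps_Ia_I1_I$. We claim that
\begin{equation}\label{classsum}
 \Big(\sum_n\|F_n\|_p^p\Big)^{1/p}\le2\beta^2(2C_0)^{1/p}\|f\|_p .
\end{equation}
Let $I^\circ$ be the set of points of $I$ that lie in at most $2C_0$ of the
sets $(\cD^n\cap Q(I))^*$. Lemma \ref{lem:classes} gives
$|I^\circ|\ge|I|/2$. By \eqref{stein}, $\|F_n\|_p\le2\beta\|F_n^\circ\|_p$,
where $F_n^\circ$ is formed with $I^\circ$ in place of $I$.

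For each point $t$, the intervals $I$ with $t\in I^\circ$ belong to at most
$2C_0$ classes, as one sees by considering the largest of them. So the
contraction principle, applied for each $t$, gives
\[
 \sum_n\|F_n^\circ\|_p^p\le2C_0\Big\|\sum_I\eps_Ia_I1_I\Big\|_p^p
 =2C_0\Big\|\sum_I\eps_Ia_Ih_I\Big\|_p^p\le2C_0\beta^p\|f\|_p^p .
\]
This proves \eqref{classsum}.

(b) Let $g=\sum b_Ih_{\tau(I)}$ with $b_I\in X^*$, and put
$G_n=\sum_{I\in\cD^n}\eps_Ib_I1_{\tau(I)}$. The collections $\tau(\cD^n)$ are
the classes of $\tau^{-1}$, so \eqref{classsum} also holds for $G_n$, $g$ and
$p'$.

On $\cD^n$, the map $I\mapsto2^{-n}\tau(I)$ preserves lengths and satisfies
\eqref{C}. A common dilation by a power of $2$ places its domain and range in
$[0,1)$. Corollary \ref{cor:bilinear} is invariant under this dilation, and
it gives
\[
 \sum_{I\in\cD^n}|I|\,|\langle a_I,b_I\rangle|\le
 8A\delta^{-3}\beta^2\,\|F_n\|_p\;2^{-n/p'}\|G_n\|_{p'} .
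\]
Finally,
\[
 \int_0^1\langle(\Id_X\otimes T_{p,\tau})f,g\rangle
 =\sum_n2^{n/p'}\sum_{I\in\cD^n}|I|\langle a_I,b_I\rangle .
\]
H\"older's inequality in $n$ and \eqref{classsum} complete the proof.
\end{proof}

\section{Extrapolation in arbitrary Banach spaces}\label{sec:all}

We abbreviate $\Id_X\otimes T_{p,\tau}$ to $T$. The definition of regular
intervals shows that $\cR_{\tau^{-1}}=\tau(\cR_\tau)$. Under \eqref{C}, the
condition $\car{\cR_\tau}<\infty$ is therefore the same for $\tau$ and
$\tau^{-1}$.

\begin{prop}\label{prop:all}
If \eqref{C} holds and $\car{\cR_\tau}<\infty$, then $T$ is an isomorphism of
$L^p_{X,0}$ for every Banach space $X$.
\end{prop}

\begin{proof}
Consider the blocks $\cB(S)$ of $\cR_\tau$. An affine map is determined by
the images of an interval and of one of its halves. So two regular siblings
have the same affine map, and so do a regular interval and a regular child
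of it. Hence a single affine map carries every $I\in\cB(S)$ onto $\tau(I)$.
It follows that $\|Tf_S\|_p=\|f_S\|_p$. Moreover, $\tau(\cB(S))$ is the block
of $\tau(S)$ with respect to $\cR_{\tau^{-1}}$. Lemma \ref{lem:blocks},
applied to $\cR_\tau$ and to $\cR_{\tau^{-1}}$, gives
$\|Tf\|_p\sim\|f\|_p$.
\end{proof}

\begin{prop}\label{prop:necessary}
If \eqref{C} holds, $\car{\cR_\tau}=\infty$ and $T$ is bounded on
$L^p_{X,0}$, then $X$ is a UMD-space.
\end{prop}

\begin{proof}
Let $D=\sum_{j=1}^md_j$, where $d_j=r_ja_j(r_1,\dots,r_{j-1})$, be an
$X$-valued dyadic martingale. We shall prove
\begin{equation}\label{plus}
 \Big\|\sum_j\eps_jd_j\Big\|_p\le C\|T\|\,\|D\|_p
\end{equation}
with $C=C(A,p)$. This suffices. Indeed, the adjoint operator also satisfies
the hypotheses, so an inequality of the same form holds in $L^{p'}_{X^*}$.
For fixed signs $\vartheta_j$ and $X^*$-valued dyadic martingale differences
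$d_j^*$, we have
\[
 \E\Big\langle\sum\vartheta_jd_j,\sum d_j^*\Big\rangle
 =\E\Big\langle\sum\eps_j\vartheta_jd_j,\sum\eps_jd_j^*\Big\rangle .
\]
The two inequalities then bound all transforms $\sum\vartheta_jd_j$
uniformly.

\smallskip
(a) \emph{Generations.} Lemma \ref{lem:classes} gives
$\car{\cR_\tau}\le C_0\sup_n\car{\cR_\tau\cap\cD^n}$, so this supremum is
infinite. Pass to grandparents, and split them according to their level
modulo $3$. For any $N$ we obtain an $n$ and a finite collection $\cE$ with
$\car{\cE}>2N$, such that all levels in $\cE$ are congruent modulo $3$ and
each $I\in\cE$ has a grandchild $K(I)\in\cR_\tau\cap\cD^n$.

Take $I_0$ and $\cG_1,\dots,\cG_N$ from \eqref{cond}. For $0\le\sigma\le3$,
let $\cG_j^\sigma$ consist of the descendants $\sigma$ levels below the
members of $\cG_j$. If $i<j$, each member of $\cG_j$ lies in a member of
$\cG_i^3$. Let $\nu$ be Lebesgue measure multiplied by $2^{-n}/|I_0|$, and
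put
\[
 \cK_j=\{K(I):I\in\cG_j\},\qquad Y_j=\tau(\cK_j)^* .
\]
Since $|I_0|/8\le|\cK_j^*|\le|I_0|$, we have $1/(8A)\le\nu(Y_j)\le1$ by
\eqref{shadow}. For $y\in Y_j$ choose, measurably, $K_j(y)\in\cK_j$ with
$y\in\tau(K_j(y))$.

\smallskip
(b) \emph{Selection of generations.} For $i<j<l$, let $U(i,j,l)$ be the set
of $y\in Y_j\cap Y_l$ for which $K_j(y)$ and $K_l(y)$ lie in the same member
of $\cG_i^3$. Fix $i$, and give $\cG_i^3\times[0,1)$ the product of counting
measure and $\nu$. The sets
\[
 W_j=\{(P,y):y\in Y_j,\ K_j(y)\subseteq P\},\qquad j>i,
\]
have measure at least $1/(8A)$. They all lie in
$\{(P,y):y\in\tau(\cD^n\cap Q(P))^*\}$, which has measure at most $A$ by
\eqref{shadow}. The measure of $W_j\cap W_l$ is $\nu(U(i,j,l))$. Put
$L=\lceil16A^2\rceil$. By inclusion and exclusion, among any $L$ indices
greater than $i$ there are $j<l$ with $\nu(U(i,j,l))\ge L^{-2}$.

Colour the triples according to whether this inequality holds. By Ramsey's
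theorem, for $N$ large enough there are $m+2$ indices all of whose triples
satisfy it. We keep only these generations and renumber them $0,\dots,m+1$.
Put $Y=Y_{m+1}$, let $x(y)$ be the left endpoint of $K_{m+1}(y)$, and for
$1\le j\le m$ set
\[
 U_j=U(j-1,j,m+1),\qquad U_j'=\{y\in U_j:x(y)\notin K_j(y)\}.
\]

(c) \emph{Test functions.} For $\sigma_1,\dots,\sigma_m\in\{0,1,2\}$ let
\[
 \xi_j=\sum_{I\in\cG_j^{\sigma_j}}\theta_Ih_I,\qquad
 f=\sum_{j=1}^m\xi_j\,a_j(\xi_1,\dots,\xi_{j-1}),
\]
where the $j$-th term is zero off $\cG_j^*$. The functions
$\xi_1,\dots,\xi_{j-1}$ are constant on each member of $\cG_{j-1}^3$. At each
point of $I_0$, the variable $f$ is distributed like a partial sum of $D$.
Hence $F=2^{n/p}Tf$ satisfies
\begin{equation}\label{F}
 \E\int_Y\|F\|^p\,d\nu\le\|T\|^p\|D\|_p^p .
\end{equation}
For $y\in Y$, let $I$ be the member of $\cG_j^\sigma$ containing $x(y)$, and
define
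\[
 \zeta_j^\sigma(y)=\Big(\frac{2^n|I|}{|\tau(I)|}\Big)^{1/p}
 h_I(x(y))\,h_{\tau(I)}(y).
\]
Fix $y\in Y$ and realize the signs $r_j$ as $\xi_j(x(y))$. The Haar
coefficient of $f$ at $I$ is $\theta_I$ times a function of the signs
belonging to intervals that strictly contain $I$. So the terms of $F(y)$ with
$x(y)\notin I$ have conditional mean zero given $r=(r_j)$, and
\begin{equation}\label{ce}
 \E(F(y)|r)=\sum_j\zeta_j^{\sigma_j}(y)d_j .
\end{equation}
Write $|\!|\!|\cdot|\!|\!|$ for the $L^p$-norm over $(Y,\nu)$ and all signs.
Fix $\sigma\in\{0,1\}$ and signs $\eps_j$. Use \eqref{F} and \eqref{ce} with
$\sigma_j=2$ where $\eps_j=1$ and $\sigma_j=\sigma$ elsewhere, and then with
the opposite choice. Subtracting and averaging over $\eps$ gives
\begin{equation}\label{first}
 \tn{\sum_j\eps_j(\zeta_j^2-\zeta_j^\sigma)d_j}\le2\|T\|\,\|D\|_p,
 \qquad\sigma=0,1 .
\end{equation}

Next take all $\sigma_j=2$. For those $j$ with $y\in U_j'$, condition also on
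$r_j'=\theta_Kh_{\tau(K)}(y)$, where $K=K_j(y)$. These are further
independent signs. By the definition of $U_j$, the functions
$\xi_1,\dots,\xi_{j-1}$ take the values $r_1,\dots,r_{j-1}$ on $K$. The
conditional expectation \eqref{ce} therefore acquires the additional terms
$r_j'a_j(r_1,\dots,r_{j-1})=r_j'r_jd_j$. The signs $r_j'r_j$ are independent
of each other and of $r$. Hence
\begin{equation}\label{second}
 \tn{\sum_j\eps_j1_{U_j'}d_j}\le2\|T\|\,\|D\|_p .
\end{equation}

(d) \emph{Conclusion.} Put
$w_j=1_{U_j'}+|\zeta_j^2-\zeta_j^1|+|\zeta_j^2-\zeta_j^0|$. By \eqref{first},
\eqref{second} and the symmetry of the $\eps_j$,
\[
 \tn{\sum_j\eps_jw_jd_j}\le6\|T\|\,\|D\|_p .
\]
We claim that $w_j\ge1-2^{-1/p}$ on $U_j$. This is clear on $U_j'$. For
$y\in U_j\setminus U_j'$, the interval $K=K_j(y)$ contains $x(y)$, so
$\zeta_j^2(y)=\pm1$. Suppose that $\zeta_j^0(y)=\zeta_j^1(y)=\zeta_j^2(y)$.
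Then the parent $K'$ and the grandparent $K''$ also belong to $\cD^n$, and
the images of $K,K',K''$ all contain $y$. So $\tau(K)$ is a half of
$\tau(K')$, which is a half of $\tau(K'')$. The equality
$\zeta_j^0(y)=\zeta_j^1(y)$ says that $\tau$ preserves left and right at both
steps or reverses them at both steps. Thus $K$ is regular, contrary to its
choice. The claim follows, since all values $\zeta_j^\sigma(y)$ are $0$ or of
the form $\pm2^{k/p}$ with $k\in\mathbb Z$.

We now have $\int_Yw_j\,d\nu\ge(1-2^{-1/p})L^{-2}$ for every $j$. As
$\nu(Y)\le1$, integration over $Y$ and the contraction principle give
\eqref{plus}.
\end{proof}

The remaining case is a two-sided form of an argument in \cite{M2}; compare
also \cite[Example 3.2]{GM}.

\begin{prop}\label{prop:hilbert}
If \eqref{C} fails and $T$ is an isomorphism of $L^p_{X,0}$, then $p=2$ and
$X$ is isomorphic to a Hilbert space.
\end{prop}

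\begin{proof}
Replacing $\tau$ by $\tau^{-1}$ if necessary, we find finite collections
$\cE$ with $\car{\cE}/\car{\tau(\cE)}$ arbitrarily large. Colour $\tau(\cE)$
with $\lceil\car{\tau(\cE)}\rceil$ colours, in order of increasing size,
giving each $J$ a colour whose intervals strictly inside $J$ have total
length at most $|J|$. Each colour class has Carleson constant at most $2$. By
subadditivity we may therefore assume that $\car{\tau(\cE)}\le2$ and
$\car{\cE}>2N$, for any given $N$.

Take $I_0$ and $\cG_1,\dots,\cG_N$ from \eqref{cond}. For
$a_1,\dots,a_N\in X$ let $f=\sum_ja_j\sum_{I\in\cG_j}\theta_Ih_I$. Then
$\|f\|_p^p\sim|I_0|\,\|\sum r_ja_j\|_p^p$. Lemma \ref{lem:blocks} with
$\cR=\tau(\cE)\cup\{[0,1)\}$ gives
\[
 \|Tf\|_p^p\sim\sum_j\|a_j\|^p|\cG_j^*|\sim|I_0|\sum_j\|a_j\|^p .
\]
So $\|\sum r_ja_j\|_p^p\sim\sum\|a_j\|^p$, uniformly in $N$. Taking all $a_j$
equal, Khintchine's inequality forces $p=2$. Then $X$ has type $2$ and cotype
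$2$, so it is isomorphic to a Hilbert space by Kwapie\'n's theorem \cite{K}.
\end{proof}

For a Hilbert space and $p=2$, every rearrangement is unitary. Together with
Theorem \ref{thm:umd} and the three propositions, this proves our main result.

\begin{theorem}\label{thm:main}
Let $\tau:\cD\to\cD$ be a bijection, $X$ a Banach space and $1<p<\infty$.
\begin{enumerate}[\rm(i)]
\item If \eqref{C} holds and $\car{\cR_\tau}<\infty$, then
$\Id_X\otimes T_{p,\tau}$ is an isomorphism of $L^p_{X,0}$.
\item If \eqref{C} holds and $\car{\cR_\tau}=\infty$, then it is an
isomorphism if and only if it is bounded, and this holds if and only if $X$
is a UMD-space.
\item If \eqref{C} fails, then it is an isomorphism if and only if $p=2$ and
$X$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{theorem}

All three cases occur: the identity belongs to (i), and Examples 3.1 and 3.2
of \cite{GM} belong to (ii) and (iii) respectively. Since the answers in (i)
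and (ii) do not depend on $p$, we obtain extrapolation without the
UMD-property.

\begin{cor}\label{cor:extra}
Let $X$ be any Banach space, and let $\Id_X\otimes T_{p,\tau}$ be an
isomorphism of $L^p_{X,0}$ for one $p\in(1,\infty)$. If $p\ne2$, or if $X$ is
not isomorphic to a Hilbert space, then $\Id_X\otimes T_{q,\tau}$ is an
isomorphism of $L^q_{X,0}$ for all $q\in(1,\infty)$.
\end{cor}

\end{document}
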